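\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Inj}{\textsc{ReLU-Layer Injectivity}}
\newcommand{\NonInj}{\textsc{ReLU-Layer Non-Injectivity}}
\newcommand{\lInj}{\textsc{$\ell$-ReLU-Layer Injectivity}}
\newcommand{\Col}{\textsc{3-Uniform Hypergraph 2-Coloring}}

\title{Hardness of ReLU Injectivity from a Four-Neuron Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input of a ReLU network can be recovered from its output only if the network is injective. Froese, Grillo, and Skutella [COLT 2025] proved that testing this property is coNP-complete, already for one layer with no biases and at most two non-zero weights per neuron. Their proof passes through the cells of a hyperplane arrangement and an auxiliary cut problem in digraphs.

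We give a short direct proof. The hard layer consists of copies of a single gadget with four neurons, and its correctness is checked from the definition of injectivity. The construction has linear size, so it also gives the known lower bound under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

A rectified linear unit (ReLU) erases every negative value it receives. A layer of such units may nevertheless lose no information, because what one neuron erases can be kept by others. Whether this happens matters when a network is to be inverted, for instance when it serves as a generative prior in an inverse problem.

\citet{PKLDH22} asked how hard it is to tell from the weights whether a ReLU network is injective. \citet{FGS25} showed that the problem is coNP-complete. Their argument has three stages. First, injectivity of a layer is expressed as a rank condition on the cells of a hyperplane arrangement. Second, for layers built from digraphs, failure of this condition is shown to be equivalent to the existence of an acyclic arc set whose removal disconnects the digraph. Third, this problem, \textsc{Acyclic 2-Disconnection}, is proved NP-hard by a reduction from hypergraph coloring, with separate gadgets for colors, nodes, and hyperedges.

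\paragraph*{Our Contributions.}
After fixing notation in Section~\ref{sec:prelims}, we reprove this result in Section~\ref{sec:inj}, with the same restrictions on the layer (Theorem~\ref{thm:main}). As corollaries we recover the exclusion of $2^{o(m+d)}$-time algorithms for $m$ neurons and $d$ inputs (Corollary~\ref{cor:eth}) and coNP-completeness for every depth $\ell\ge2$ (Corollary~\ref{cor:deep}).

We start from the same coloring problem as \citet{FGS25}, but write down the layer in one step. No cells, ranks, or digraphs are needed. The new idea is to read the colors from the \emph{signs} of the difference of two inputs with equal output. Our gadget forces every node of a hyperedge to carry the negative of the value of another node of that hyperedge. This one condition both rules out zero entries and prevents monochromatic hyperedges, so gadgets for colors and nodes become unnecessary.

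\paragraph*{Related Work.}
The closest work is that of \citet{FGS25}, to whom the hardness results reproved here are due. Their proof repeatedly uses that an acyclic arc set must miss an arc of every directed cycle, and it applies this to antiparallel arcs and to 4-cycles. Our Observation~\ref{obs:sum} is the linear-algebraic form of that idea, and we likewise apply it to two and to four neurons. Their fixed-parameter algorithm and their results on verification and surjectivity are separate matters that we do not revisit.

The rank condition for layers without biases goes back to \citet{PKLDH22}, who also use pairs of opposite neurons to build injective layers. \citet{HEB24} approach injectivity through frame theory. \citet{FGHS26} show that for $\ell\ge3$ layers, injectivity is coW[$\ell-2$]-hard when parameterized by the input dimension. Hypergraph coloring has also been used to prove hardness of training ReLU networks \citep{GKMR21}.

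\section{Preliminaries}\label{sec:prelims}

We write $[a]_+=\max\{0,a\}$ and apply this operation to vectors entrywise. Weights and biases given to an algorithm are rational and encoded in binary.

\begin{definition}
The \emph{ReLU-layer} given by $\mathbf W\in\R^{m\times d}$ and $\mathbf b\in\R^m$ is the map $\phi\colon\R^d\to\R^m$ with $\phi(\mathbf p)=[\mathbf W\mathbf p+\mathbf b]_+$. Its $m$ coordinates are its \emph{neurons}, and the $i$-th entry of $\mathbf W\mathbf p+\mathbf b$ is the \emph{preactivation} of neuron~$i$. An \emph{$\ell$-layer ReLU network} is a composition of $\ell-1$ ReLU-layers followed by an affine map.
\end{definition}

The problem \Inj{} asks whether a given ReLU-layer is injective, and \NonInj{} is its complement. The problem \lInj{} asks whether a given $\ell$-layer network is injective.

\paragraph*{Hypergraph Coloring.}
An instance of \Col{} is a hypergraph $H=(V,E)$, where $E$ is a non-empty set of three-element subsets of $V$. The question is whether $H$ is \emph{2-colorable}, that is, whether some $\mathbf s\in\{-1,1\}^V$ takes both values on every hyperedge.

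We may assume that $H$ is connected. Otherwise, pick one node in each component and merge the picked nodes into one. This changes neither $|E|$ nor the answer, since the two colors can be swapped in each component independently.

\paragraph*{Complexity Theory.}
\Col{} is NP-hard \citep{Lov73}. It also has no $2^{o(|E|)}$-time algorithm under the Exponential Time Hypothesis (ETH) of \citet{IP01}. These two standard facts are also the starting point of \citet{FGS25}; Appendix~\ref{app:col} recalls how they follow from \textsc{3-SAT}.

\section{coNP-Completeness of Injectivity}\label{sec:inj}

Membership follows from the usual argument of guessing activation patterns; see, e.g., \citet{SL22}.

\begin{proposition}\label{prop:member}
\Inj{} and, for every $\ell$, \lInj{} belong to \textup{coNP}.
\end{proposition}

\begin{proof}
Introduce variables for two inputs $\mathbf p,\mathbf q$ and for the output of each neuron at each of them. For each neuron and each of the two inputs, guess one of the constraints ``$z=\alpha\ge0$'' and ``$z=0\ge\alpha$'', where $z$ is the output variable and $\alpha$ is the preactivation, an affine expression in the variables of the preceding layer. Also guess an index $j$, and require that $p_j>q_j$ and that the two final outputs agree. The map is non-injective exactly if some guess gives a feasible system. Feasibility can be tested in polynomial time by linear programming.
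\end{proof}

For hardness we need one fact about the rectifier.

\begin{observation}\label{obs:sum}
Let $\phi$ be a ReLU-layer with $\mathbf b=\mathbf 0$, and let the linear forms $g_1,\dots,g_k$, $k\ge1$, be preactivations of $\phi$ with $g_1+\dots+g_k=0$. If $\phi(\mathbf p)=\phi(\mathbf q)$, then $g_i(\mathbf p-\mathbf q)=0$ for some~$i$.
\end{observation}

\begin{proof}
Two distinct reals with the same positive part are both non-positive, so their sum is negative. If $g_i(\mathbf p)\ne g_i(\mathbf q)$ for all $i$, we would thus get $0=\sum_i\bigl(g_i(\mathbf p)+g_i(\mathbf q)\bigr)<0$.
\end{proof}

\begin{theorem}\label{thm:main}
\NonInj{} is \textup{NP}-complete. This remains true when $\mathbf b=\mathbf 0$ and each row of $\mathbf W$ has exactly two non-zero entries, both in $\{-1,1\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:member}, only hardness remains. Let $H=(V,E)$ be a connected instance of \Col, and let $T$ be the set of all $6|E|$ ordered triples $(u,v,w)$ with $\{u,v,w\}\in E$. The layer $\phi$ has an input $x_v$ for each $v\in V$ and an input $y_t$ for each $t\in T$. For each $t=(u,v,w)\in T$, it has the four neurons
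\begin{equation}\label{eq:gadget}
[x_u-y_t]_+,\qquad [y_t-x_w]_+,\qquad [y_t+x_v]_+,\qquad [-y_t-x_v]_+.
\end{equation}
This layer has the required form and is computable in polynomial time. We show that $H$ is 2-colorable if and only if $\phi$ is not injective.

\smallskip
Suppose that $\mathbf s\in\{-1,1\}^V$ takes both values on every hyperedge. For $t=(u,v,w)$, put $c_t=2$ if $s_v+s_w=0$. Otherwise we have $s_u+s_v=0$, and we put $c_t=-2$. Consider the following two distinct inputs, shown with their preactivations in~\eqref{eq:gadget}:
\[
\begin{array}{ll|cccc}
 & & x_u-y_t & y_t-x_w & y_t+x_v & -y_t-x_v\\ \hline
\mathbf x=\mathbf 0, & y_t=c_t & -c_t & c_t & c_t & -c_t\\
\mathbf x=\mathbf s, & y_t=c_t-s_v & -c_t+(s_u+s_v) & c_t-(s_v+s_w) & c_t & -c_t
\end{array}
\]
The sums in parentheses lie in $[-2,2]$. Hence both inputs give the output $(0,2,2,0)$ if $c_t=2$, and both give $(2,0,0,2)$ if $c_t=-2$. So $\phi$ is not injective.

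\smallskip
Conversely, suppose that $\phi(\mathbf p)=\phi(\mathbf q)$ with $\mathbf p\neq\mathbf q$. Write $\mathbf p-\mathbf q=(\boldsymbol\xi,\boldsymbol\eta)\in\R^V\times\R^T$. The last two preactivations in~\eqref{eq:gadget} sum to zero, so Observation~\ref{obs:sum} gives
\[
\eta_t=-\xi_v\qquad\text{for all }t=(u,v,w)\in T.
\]
In particular, $\boldsymbol\xi\ne\mathbf 0$. Now take $t=(u,v,w)\in T$ and its reversal $t'=(w,v,u)$. The preactivations
\[
x_u-y_t,\qquad y_t-x_w,\qquad x_w-y_{t'},\qquad y_{t'}-x_u
\]
also sum to zero, so one of them vanishes at $(\boldsymbol\xi,\boldsymbol\eta)$. Since $\eta_t=\eta_{t'}=-\xi_v$, this means that
\begin{equation}\label{eq:opposite}
\xi_v=-\xi_u\quad\text{or}\quad\xi_v=-\xi_w.
\end{equation}
This holds for every ordering of the hyperedge. Thus each of $|\xi_u|,|\xi_v|,|\xi_w|$ equals one of the other two, and so all three are equal. As $H$ is connected and $\boldsymbol\xi\ne\mathbf 0$, no entry of $\boldsymbol\xi$ is zero. By~\eqref{eq:opposite}, the coloring $s_v=\operatorname{sign}(\xi_v)$ takes both values on every hyperedge.
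\end{proof}

The layer above has $m=24|E|$ neurons and $d=|V|+6|E|\le9|E|$ inputs. An algorithm with running time $2^{o(m+d)}$ would therefore solve \Col{} in $2^{o(|E|)}$ time. This gives the following.

\begin{corollary}\label{cor:eth}
\Inj{} is \textup{coNP}-complete, also under the restrictions of Theorem~\ref{thm:main}. Assuming the ETH, neither it nor its complement has a $2^{o(m+d)}$-time algorithm.
\end{corollary}

Finally, all outputs of $\phi$ are non-negative. Appending $\ell-2$ ReLU-layers and an affine map, each with the identity as weight matrix and with zero bias, therefore does not change the function. Together with Proposition~\ref{prop:member}, this settles deeper networks.

\begin{corollary}\label{cor:deep}
\lInj{} is \textup{coNP}-complete for each $\ell\ge2$.
\end{corollary}

\section{Conclusion}

The hardness of ReLU injectivity follows from one gadget and two applications of one observation. Our route bypasses \textsc{Acyclic 2-Disconnection}, whose NP-hardness remains a separate contribution of \citet{FGS25}. Two questions lie beyond this argument:
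\begin{itemize}
\item[--] The gadget relies on short linear dependencies among the rows of $\mathbf W$. What is the complexity when any $d$ rows are linearly independent?
\item[--] The algorithm of \citet{FGS25} takes $(d+1)^d$ steps up to polynomial factors, while Corollary~\ref{cor:eth} excludes only $2^{o(d)}$. As they ask, can this gap be closed?
\end{itemize}

\appendix
\section{Appendix to Section 2}\label{app:col}

For reference, we recall the folklore reduction behind the two facts on hypergraph coloring. Under the ETH, \textsc{3-SAT} with $n$ variables and $k$ clauses has no $2^{o(n+k)}$-time algorithm \citep{IPZ01}. By the usual padding, we may assume that each clause involves three distinct variables.

Take a node for each literal, a node $F$, and two nodes $z_C,\bar z_C$ for each clause $C$. For each complementary pair $a,\bar a$, including the pairs $z_C,\bar z_C$, add three new nodes $r_1,r_2,r_3$, the hyperedge $\{r_1,r_2,r_3\}$, and the hyperedges $\{a,\bar a,r_i\}$ for $i=1,2,3$. These four hyperedges can be properly colored exactly if $a$ and $\bar a$ have different colors. For each clause $C=(a\vee b\vee c)$, add the hyperedges $\{a,b,z_C\}$ and $\{\bar z_C,c,F\}$.

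Call the color of $F$ \emph{false} and the other color \emph{true}. If $a,b,c$ are all false, then one of the two hyperedges of $C$ is monochromatic for either color of $z_C$. Otherwise, making $z_C$ true exactly when $a$ and $b$ are both false colors both hyperedges properly. Hence the hypergraph is 2-colorable if and only if the formula is satisfiable, and it has $O(n+k)$ hyperedges.

\end{document}
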